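# On the conductors of covers of the affine line whose group has a Sylow subgroup of order $p$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. An existence problem

Borne [Bor], following Weil and Nori, describes the covers of an open variety by finite parabolic bundles. His aim is to compute fundamental groups by algebra, and his explicit constructions reach the tame covers with solvable group. Such a computation is most needed in characteristic $p$, where topology gives no answer even for the affine line. Raynaud [Ra1] determined which groups occur there. The ramification with which they occur is a much finer problem. We treat it here for the first class of groups that goes beyond the solvable ones.

Let $k$ be algebraically closed of characteristic $p>2$. Let $G$ be a finite group with a Sylow subgroup $S$ of order $p$. A *cover* is a non-trivial continuous homomorphism $\pi_1(\mathbb A^1_k)\to G$. Its *group* is its image $G'$, and its *slope* $\sigma$ is the positive upper ramification jump at infinity. The number $(p-1)\sigma$ is an integer prime to $p$, so $\sigma$ has a non-zero residue modulo $p$. If $I$ is the inertia group, the genus is given by
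$$\frac{2g-2}{|G'|}=\sigma\Big(1-\frac1p\Big)-1-\frac1{|I|}.\tag{1}$$
This shows that $\sigma>1$, except for the Artin–Schreier covers with group of order $p$ and slope $1$.

Call a cover *rigid* if $1<\sigma<2p/(p-1)$. There are finitely many rigid covers up to affine substitutions. Our main result derives all slopes from them.

**Theorem 1.** *Let $\sigma>1$ be such that $(p-1)\sigma$ is an integer prime to $p$. There is a cover with group $G$ and slope $\sigma$ if and only if there are rigid covers, not necessarily distinct, with groups $G_1,\dots,G_r\supset S$ and slopes $\sigma_1,\dots,\sigma_r$, such that:*

*(i) the $G_j$ generate $G$;*

*(ii) $\sigma-1=\sum_{j=1}^r(\sigma_j-1)$;*

*(iii) setting $\sigma_0=\sigma$, there are no positive integers $a_j\equiv\pm\sigma_j\pmod p$ for which $\sum_{j=0}^r(a_j-1)$ is odd and smaller than $p-2$.*

To apply this one must know the rigid covers. Write $C_G(S)=S\times H$, and let $m$ be the number of conjugacy classes of elements of order $p$. By Brauer [Bra], the principal $p$-block consists of:

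- $(p-1)/m$ characters $\chi_i$, each equal to a constant $\epsilon_i=\pm1$ on the $p$-singular elements;
- $m$ Galois conjugate characters, of degree $\chi_0(1)$, whose sum is a constant $\epsilon_0=\pm1$ on those elements.

For $2\le\alpha\le p$, let $t_\alpha$ be $|H|/|G|$ times the number of covers whose Artin–Schreier polynomial at infinity (§3.1) is $x^{1+\alpha/(p-1)}$.

**Theorem 2.** *Let $P$ be the monic polynomial of degree $p$ such that*
$$P\Big(z+\sum_{\alpha=2}^pt_\alpha z^{1-\alpha}\Big)=z^p+O(z^{-1}).$$
*The values of $P'$ at the $p$ roots of $P$ are $\epsilon_i\,m\,[G:C_G(S)]/\chi_i(1)$, each taken $m$ times, and $\epsilon_0[G:C_G(S)]/\chi_0(1)$, taken once.*

Together the two theorems give complete lists of slopes. Let $\|\sigma\|$ be the absolute value of the residue of $\sigma$ modulo $p$ taken in $(-p/2,p/2)$.

**Corollary 1.** *(i) For $p\ge5$, the slopes of the covers with group $\mathrm{PSL}_2(\mathbb F_p)$ are the $\sigma\in\frac2{p-1}\mathbb Z$ with $\sigma>\|\sigma\|>0$.*

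*(ii) For $p=11$, the slopes of the covers with group $M_{11}$ are $8/5$ and the numbers $j/5$ with $j\ge12$ and $11\nmid j$. The least genus is $1729$.*

### 1.2. Organization of the article

Section 2 counts certain logarithmic and exact differential forms on $\mathbb P^1$; no group appears in it. Section 3 breaks non-rigid covers into smaller ones and reassembles them. Section 4 proves Theorem 2 by reducing covers from characteristic $0$. The pieces of Theorem 1 are put together in Section 5, and Section 6 treats the examples. A combinatorial lemma is deferred to the appendix.

### 1.3. Origins and relation to existing work

Pries studied families of wildly ramified covers and their degenerations, and singled out the small conductors for which there are no moduli [Pr1]. She also showed that a conductor can be increased [Pr2]. Small conductors have been obtained for particular groups by reducing three-point covers [BP, BW, Bis]. For $M_{11}$, Bisogno [Bis] leaves eight slopes undecided and identifies $8/5$ as the slope of a cover due to Serre. He also lists the slope $2$ as occurring, which the computation of §6.2 excludes.

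Tails and auxiliary covers are due to Raynaud [Ra2]. The differential forms attached to a degeneration, and their use in patching, come from Henrio [He] and Wewers [We]. Section 4.3 is a version for many branch points of Wewers's count of the lifts of a three-point datum.

Condition (iii) has the shape of the $\mathfrak{sl}_2$ fusion inequalities, which also govern rational functions in characteristic $p$ [Os]. The number found in Proposition 2 agrees, up to a power of $p$, with the genus $0$ $p$-spin correlator computed in [PPZ]. A related count of forms in characteristic $0$ is in [BRZ].

The results have limits. We decide the existence of non-rigid covers but do not count them. Theorem 2 leaves finitely many candidates for $P$, among which one must choose, and it has to be applied to subgroups as well in order to identify the groups of the rigid covers. Finally, unlike the method envisaged in [Bor], the proofs use the classical Riemann existence theorem in characteristic $0$.

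## 2. Differential forms on the projective line

### 2.1. Weighted configurations

#### 2.1.1. Definition

Let $y_1,\dots,y_s\in\mathbb P^1(k)$ be distinct points with integer weights $\alpha_i\ge1$ of sum $pu+2$. Write $\alpha_i=pl_i-b_i$ with $0\le b_i<p$, and put $l=\sum l_i$. Omitting the factor of a point at infinity, set
$$Q=\prod(x-y_i)^{b_i}=\sum q_\nu x^\nu,\qquad Q^\flat(X)=\sum q_{p\nu+p-1}X^\nu .$$
If all the points are finite, then $\deg Q=p(l-u)-2$ and $Q^\flat$ has $l-u-1$ coefficients. The configuration is *exact* if $Q\,dx$ is exact, that is, if $Q^\flat=0$.

Suppose that $n=u+2$ of the points are declared *fixed* and the others *moving*. Put
$$\omega=\prod_{\rm fixed}(x-y_i)^{\frac{\alpha_i-p}{p-1}}\prod_{\rm moving}(x-y_i)^{\frac{\alpha_i}{p-1}}\,dx .$$
This is $Q\,dx$ times a $p$-th power. Hence the Cartier operator sends $\omega$ into $k\omega$ if and only if
$$Q^\flat=c\prod_{\rm fixed}(X-y_i^p)^{l_i-1}\prod_{\rm moving}(X-y_i^p)^{l_i}\quad\text{for some }c\in k.\tag{2}$$
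If $c\neq0$, exactly $p-1$ non-zero multiples of $\omega$ are logarithmic. Exactness and condition (2) are invariant under $\mathrm{PGL}_2$.

#### 2.1.2. Dimensions

**Lemma 1.** *Assume $s\ge3$.*

*(i) If $u=1$, no configuration is exact.*

*(ii) If $u=2$, there are finitely many exact configurations modulo $\mathrm{PGL}_2$, and none unless all $\alpha_i\le p$.*

*(iii) If the fixed points are general, (2) has finitely many solutions. They satisfy $c\ne0$ and avoid $\infty$, and there are none unless all $\alpha_i\le p$.*

*Proof.* We first show that $y\mapsto Q^\flat$ is a submersion. We may discard the points with $b_i=0$ and assume $w=l-u\ge2$. Then $s\ge w$.

A vector in the kernel of the differential gives a polynomial $f$ of degree at most $pw-2$ with $f'=\sum c_iQ/(x-y_i)$. The function $f-f(y_i)$ vanishes to order at least $b_i$ at $y_i$. Subtracting a polynomial in $x^p$, we normalize $f$ to vanish at $y_1,\dots,y_w$. If it also vanishes at the other $s-w$ points, it is a constant multiple of $Q$. So the kernel has dimension at most $s-w+1$, while the target has dimension $w-1$.

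The exact locus in $\mathbb A^s$ is therefore empty or of dimension $u+1-(l-s)$. Orbits of $\mathrm{PGL}_2$ have dimension $3$, which gives (i) and (ii).

The right side of (2) has zero derivative in $y$. So the locus of pairs $(y,c)$ satisfying (2) is smooth over the $c$-line, of dimension $n-(l-s)$. The conditions $c=0$ and $y_i=\infty$ lower this dimension. Projecting to the fixed points gives (iii). ∎

#### 2.1.3. Collisions

Now take weights at most $p$, with $r$ moving points of weights at least $2$, and allow the moving points to collide with each other and with the fixed points. Keep $Q=\prod(x-y_i)^{p-\alpha_i}$, and put $\Pi=\prod_{\rm moving}(X-y_i^p)$. We consider the scheme defined by $\Pi\mid Q^\flat$ in two situations.

- **(L)** There are $n=u+2\ge3$ general fixed points, and the moving points range over $(\mathbb P^1)^r$. The condition is that $Q^\flat$ be proportional to $\Pi$.
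- **(E)** Here $u=2$, the fixed points are $0$ and $\infty$ and have weights at least $2$, and the moving points range over $\mathbb P^{r-1}=(\mathbb A^r-0)/\mathbb G_m$. The condition is $Q^\flat=0$, which is $r-1$ equations.

Merging each cluster of coincident points and adding its weights turns a solution into a solution. By Lemma 1, both schemes are finite, and every cluster has total weight at most $p$.

**Lemma 2.** *The multiplicity of a solution is that of the merged solution, multiplied by $\prod_{j=1}^{s-1}(pj+1-\alpha)$ for each cluster of $s$ points and total weight $\alpha$.*

*Proof.* In each cluster choose a centre $y$, namely the fixed point if there is one. Write the other points as $y+\varepsilon_i$. Let $R_j$ be the sum of the residues in the cluster of $(x-y)^{pj}\prod(x-y_i)^{-\alpha_i}dx$. The equations are $R_j=0$ for $0\le j<s$, with $j=0$ omitted if the centre is fixed. In case (E) we set one moving centre equal to $1$. Its equation $R_0=0$ is then redundant by the residue theorem.

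For $j\ge1$, the initial form of $R_j$ in the variables $\varepsilon$ is a unit times $g_{pj+1-\alpha}$, where $\sum g_d\xi^d=\prod(1-\varepsilon_i\xi)^{-\alpha_i}$. A non-trivial common zero of these $s-1$ forms would give an exact configuration with $u=1$, formed by the cluster and $\infty$. This contradicts Lemma 1(i), so the forms are a regular sequence.

The quotient of the complete local ring by all the $R_j$ with $j\ge1$ thus has a filtration whose graded pieces are copies of the power series ring in the centres, with $\varepsilon$ acting by zero. The number of pieces is the product of the degrees. On each piece the remaining equations $R_0$ act as the equations of the merged configuration, which form a regular sequence. The lengths therefore multiply. ∎

### 2.2. Faber polynomials

Take indeterminates $\theta_2,\dots,\theta_p$, and put
$$T=\sum\theta_\alpha x^{-\alpha},\qquad P=x^p(1-pT),\qquad z=P^{1/p}=x+\cdots .$$
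Invert the last series as $x=\psi(z)=z+\sum_{\alpha\ge2}t_\alpha z^{1-\alpha}$. Then $t_2,\dots,t_p$ are another system of indeterminates, related to $P$ as in Theorem 2.

Let $F_a$ be the polynomial part of $z^a$, so that $F_p=P$. Let $\langle\cdot\rangle$ denote the coefficient of $x^{-1}$ in the expansion at infinity. For $a,a'\ge1$ we have $\langle F_a'z^{-a'}\rangle=a\,\delta_{aa'}$.

Call $a=p+1-\alpha$ the *index* of a fixed point of weight $\alpha$. We form generating functions over the weights of the moving points, with coefficients $\theta_{\alpha_1}\cdots\theta_{\alpha_r}/r!$. By Lemma 2 and Lagrange inversion, the clusters merging to a moving point of weight $\alpha$ contribute
$$\sum_{s\ge1}\frac1{s!}\prod_{j=1}^{s-1}(pj+1-\alpha)\,[x^{-\alpha}]T^s=\frac{\langle z^{\alpha-1}\rangle}{1-\alpha}=t_\alpha .$$
The clusters that change the index of a fixed point from $a$ to $a'$ contribute
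$$[x^{a'-a}](1-pT)^{-a'/p}=\langle x^{a-1}z^{-a'}\rangle .$$
This gives the following rule.

> $(*)$ Suppose that the generating function of all solutions is $\Lambda(x^{a_1-1},x^{a_2-1},\dots)$, where $\Lambda$ is multilinear and the $a_i$ are the indices of the finite fixed points. Then the solutions without collisions, counted with multiplicity and with coefficients $t_{\alpha_1}\cdots t_{\alpha_r}/r!$, have generating function $\Lambda(F'_{a_1}/a_1,F'_{a_2}/a_2,\dots)$.

### 2.3. Logarithmic forms

Let $L_n(t)$ be the generating function of the solutions of (L) without collisions, when all the fixed points have weight $1$. It is a polynomial with non-negative coefficients.

**Proposition 1.** $\displaystyle L_n(t)=p^{1-n}\sum_{P(\xi)=0}P'(\xi)^{n-2}.$

*Proof.* Let $h_j$ be the point class on the $j$-th factor of $(\mathbb P^1)^r$. The scheme (L) is the zero locus of a section of
$$\mathcal O\Big(\sum(p-\alpha_j)h_j\Big)\otimes\Big(\mathcal O^{r+1}\big/\mathcal O\big(-p\sum h_j\big)\Big).$$
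Its length is
$$\int\frac{(1+\sum(p-\alpha_j)h_j)^{r+1}}{1-\sum\alpha_jh_j}=(r+1)!\int_0^1\prod_j(p-\alpha_j+\xi\alpha_j)\,d\xi .$$
Put $T_1=\sum(p-\alpha)\theta_\alpha x^{-\alpha}$. Summing over $r$ and all the weights gives
$$\frac1{(1-pT)(1-T_1)}=\frac{p\,x^{2p-1}}{PP'}.$$
The weights are constrained by $\sum\alpha_j=\sum(a_i-1)-2(p-1)$. So the generating function of all solutions is $\langle p\prod x^{a_i-1}/PP'\rangle$. By $(*)$, $L_n=\langle p\,(P'/p)^n/PP'\rangle$, which is the stated sum. ∎

### 2.4. Exact forms

**Definition 1.** A *list* is a family $(e_1,\dots,e_s)$ of integers in $[1,p-1]$, with $s\ge2$, such that $\sum(p+1-e_i)=pu+2$ for an integer $u$. It is *exact* if some configuration with weights $p+1-e_i$ is exact.

Put $v_i=p-e_i$, and write $e(J)$ and $v(J)$ for sums over a set $J$ of indices. The list is *admissible* if, whenever $|J|=u-1-2j$ with $j\in\mathbb Z$,
$$e(J)+pj\ge s-2,\quad\text{or equivalently}\quad v(J^c)\ge p(j+1).\tag{3}$$

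The inequalities with $j<0$ are automatic. If we take $a_i=e_i$ on $J$ and $a_i=v_i$ elsewhere, then
$$\sum(a_i-1)-(p-2)=2e(J)+p(u-1-|J|)-2(s-2).$$
So admissibility says that no positive integers $a_i\equiv\pm e_i$ have $\sum(a_i-1)$ odd and smaller than $p-2$. For $u=1$ it means $s=2$, and for $u=2$ it means $\min e_i\ge s-2$.

Two lists containing entries $e$ and $p-e$ are *glued* by taking their union and deleting these two entries. Both $s-2$ and $u-1$ add under gluing.

**Lemma 3.** *Gluing two admissible lists gives an admissible list. Conversely, an admissible list with $u\ge3$ is obtained by gluing two admissible lists with smaller $u$.*

*Proof.* Split $J$ into its parts in the two lists. If their sizes have the parities required in (3), add the two inequalities. Otherwise, first adjoin the entries $e$ and $p-e$ to the two parts. The converse is proved in the appendix. ∎

**Proposition 2.** *Every exact list is admissible. Every admissible list with $u=2$ is exact.*

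*Proof.* The case $u=1$ follows from Lemma 1(i).

Let $u=2$. Put two entries $a\ge b$ at $0$ and $\infty$. The other $r=s-2$ points have weights $\alpha_j$ of sum $a+b$. The equations (E) have degrees $pj-b$ for $1\le j<r$. By Bézout's theorem, the generating function of all solutions is $-\langle x^{a-1}z^b\rangle/b$. By $(*)$, that of the solutions without collisions is $g_{ab}=-\langle F_a'z^b\rangle/ab$.

These are the Grunsky coefficients of $\psi$:
$$\sum_{a,b\ge1} g_{ab}z^{-a}z'^{-b}=-\log\frac{\psi(z)-\psi(z')}{z-z'}=-\log\Big(1-\sum_{i,i'\ge1}t_{i+i'}z^{-i}z'^{-i'}\Big).$$
Let $M_\alpha(c)$ be the number of solutions of $i_1+\dots+i_r=c$ with $1\le i_j<\alpha_j$. Then
$$g_{ab}=\sum_r\frac1r\sum_{\alpha_1+\dots+\alpha_r=a+b}M_\alpha(a)\,t_{\alpha_1}\cdots t_{\alpha_r}.$$

We may replace $M_\alpha(a)$ here by $M_\alpha(a)-M_\alpha(p)$. Indeed, $M_\alpha(p)=0$ if $a+b\le p$, and otherwise $g_{p,a+b-p}=0$ because $F_p=z^p$. After this replacement the terms with some $\alpha_j>p$ vanish, since the bounds on that $i_j$ are automatic both for $c=a$ and for $c=p$. So the number of exact configurations, counted with multiplicity, is $(r-1)!\,(M_\alpha(a)-M_\alpha(p))$.

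Let $V_d$ be the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of highest weight $d$. For $c\ge a$, the difference $M_\alpha(c)-M_\alpha(c+1)$ is the multiplicity of $V_{2c-a-b}$ in $\bigotimes V_{\alpha_j-2}$. By the Clebsch–Gordan rule, our number is
$$(s-3)!\,\dim\Big(\bigotimes_{i=1}^sV_{v_i-1}\Big)^{\mathrm{SL}_2}.$$
The highest weights have sum $2(p+1-s)$. So the number is non-zero exactly when none of them exceeds $p+1-s$, that is, when $\min e_i\ge s-2$.

Finally, let the list be exact with $u\ge3$. The exact locus has dimension $u-2>0$ in the affine variety $M_{0,s}$, so it contains a curve going to the boundary. On each component of the limiting tree, a suitably scaled $Q\,dx$ reduces to a non-zero exact form. An exact form has no order congruent to $-1$ modulo $p$. Hence the list is glued from shorter exact lists, and we conclude by induction and Lemma 3. ∎

## 3. Degeneration and patching of covers

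Let $N=N_G(S)=S\rtimes\bar N$. Identify $S$ with $\mathbb F_p$. Then $\bar N$ acts on $S$ through a subgroup $\mu\subset\mathbb F_p^\times$ of order $(p-1)/m$, with kernel $H$.

An $N$-torsor consists of an $\bar N$-torsor $Z$ and a torsor under the twisted form $S_Z$. In characteristic $p$, on an affine base, the latter is given by an equation $y^p-y=F$. Here $F$ is a section of the line bundle $\mathcal L=S_Z\otimes\mathcal O$.

### 3.1. The germ at infinity

A wildly ramified $G$-torsor over $k((1/x))$ has a canonical reduction to $N$, formed by the points at which wild inertia acts through $S$. Its class has a unique representative $f=\sum c_\nu x^\nu$ in which the exponents are positive, congruent to each other modulo $1$, and non-zero modulo $p$. This *Artin–Schreier polynomial* is well defined up to $\mu$, and its degree is the slope.

All covers with a given Artin–Schreier polynomial become unramified on one and the same projective curve. They are therefore finite in number, and unchanged by extension of the algebraically closed base field.

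Let $\sigma=1+\alpha/(p-1)$ with $2\le\alpha\le p$. Then the class can be written $cx^\sigma+bx^{\sigma-1}$, which for $\alpha=p$ is not the reduced form. Translation by $\varepsilon$ replaces $b$ by $b+\sigma c\varepsilon$. So affine substitutions act transitively on the $N$-germs with given $\alpha$ and given tame monodromy $\beta\in\bar N$.

Let $w(\alpha,\beta)$ be the number of $G$-torsors on $\mathbb A^1$ equipped with an isomorphism at infinity to such a germ. The element $\beta$ ranges over a coset of $H$ determined by $\alpha$, and there is no such germ unless $m\mid\alpha$. The automorphisms of the $S_Z$-torsor are trivial unless $\sigma=2$, in which case there are $p$ of them. Hence
$$t_\alpha=\sum_\beta w(\alpha,\beta)\quad(\alpha\ne p-1),\qquad t_{p-1}=\frac1p\sum_\beta w(p-1,\beta).\tag{4}$$

### 3.2. Semistable reduction

Consider a $G$-cover of $\mathbb P^1$ over a complete discretely valued field with residue field $k$. After a finite extension, it has an equivariant semistable model separating the ramification points. The special fibre of the quotient is a tree of lines. Call a component *separable* or *inseparable* according as the generic inertia above it has order $1$ or $p$. We use the following facts.

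**(R1)** Over the tube of the inseparable components, the torsor reduces canonically to $N$. Each such component carries a non-zero form $\omega$ with values in $\mathcal L$. It is logarithmic or exact, and always exact in equal characteristic. The numbers $\sigma_y=1+\operatorname{ord}_y\omega$ satisfy $\sum_y(\sigma_y-1)=-2$.

**(R2)** We have $\sigma_y=1$ unless $y$ is a node or the specialization of a branch point.

**(R3)** At a node joining two inseparable components, the two values of $\sigma_y$ are opposite. At a node joining an inseparable component to a separable one, $\sigma_y$ is the slope of the cover of the latter.

For mixed characteristic, see [We, §1.3, Propositions 1.7 and 1.8]. In equal characteristic, $\omega$ is the differential of the reduction of an Artin–Schreier function of minimal norm, and (R2) and (R3) are read from its expansion on discs and annuli; see [Sa].

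### 3.3. Breaking a cover

Write $\bar\sigma\in[1,p-1]$ for the residue of $\sigma$. If $\sigma-1=\sum(\sigma_j-1)$, then $(\overline{-\sigma},\bar\sigma_1,\dots,\bar\sigma_r)$ is a list. We call it the list of $(\sigma;\sigma_1,\dots,\sigma_r)$.

**Proposition 3.** *Suppose there is a cover with group $G$ and slope $\sigma>2p/(p-1)$. Then there are $r\ge2$ covers, with groups $G_j\supset S$ generating $G$ and slopes $\sigma_j>1$, such that $\sigma-1=\sum(\sigma_j-1)$ and the list is admissible.*

*Proof.* Let $f=\sum c_\nu x^\nu$ be the Artin–Schreier polynomial. Put $\nu_0=\sigma-2$, unless $\sigma\equiv2\pmod p$, in which case put $\nu_0=\sigma-3$. Then $\nu_0$ is positive and non-zero modulo $p$.

Over $k((1/x))[[s]]$, the germ defined by $f_s=f+sx^{\nu_0}$ is isomorphic to the constant one. Formal patching [Ha] therefore gives a cover with group $G$ and polynomial $f_s$ over $\overline{k((s))}$. By §3.1 it descends to $\overline{k(s)}$. We reduce it at a place where $|s|>1$.

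Root the tree at a disc so large that its component is inseparable, with $\sigma_\infty=-\sigma$. If a component is separable, purity of the branch locus shows that the cover has étale reduction on the whole corresponding closed disc. So the inseparable components form a connected tree, and each adjacent separable component carries a cover of $\mathbb A^1_k$.

By (1), those of slope at most $1$ have slope $1$ and group of order $p$. Let $D_1,\dots,D_r$ be the discs of the others, and $\sigma_j$ their slopes. Facts (R1)–(R3) give $\sigma-1=\sum(\sigma_j-1)$ and show that the list is glued from exact lists. It is admissible by Proposition 2 and Lemma 3.

The torsor reduces to $N$ outside the $D_j$, and the monodromy of its $\bar N$-quotient is generated by suitable loops around the $D_j$. Therefore $G$ is generated by the groups $G_j\supset S$ of the covers on the $D_j$.

It remains to exclude $r=1$. Let $\tau$ be a centre of $D_1$. On every circle around $D_1$, the dominant term of the reduced Artin–Schreier expansion would be $c_\sigma(x-\tau)^\sigma$. So $D_1$ would have radius $1$, and the reduced polar expansion of $f_s$ in $x-\tau$ would have integral coefficients. There are two cases.

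- If $\sigma\not\equiv1\pmod p$, the coefficient of exponent $\sigma-1$ is $c_{\sigma-1}+\sigma c_\sigma\tau$. So $\tau$ is integral, and the coefficient of exponent $\nu_0$ is $s$ plus an integral element.
- If $\sigma\equiv1\pmod p$, then $c_{\sigma-1}=0$, $\binom\sigma2=0$ in $k$, and $p\nu_0>\sigma$. So the coefficient of exponent $\nu_0$ is $c_{\nu_0}+s$.

Both cases contradict $|s|>1$. ∎

### 3.4. Assembling covers

**Proposition 4.** *Take covers with groups $G_j\supset S$ and slopes $\sigma_j>1$. Suppose that $\sigma=1+\sum(\sigma_j-1)$ is non-zero modulo $p$ and that the list is admissible. Then there is a cover of slope $\sigma$ whose group is generated by the $G_j$.*

*Proof.* We use induction on $u$. If $u=1$, then $r=1$ and there is nothing to prove. If $u\ge3$, split the list by Lemma 3. Assemble first the covers belonging to the part that does not contain $\overline{-\sigma}$, and then combine the result with the remaining covers.

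Let $u=2$. By Proposition 2 there are distinct $\tau_j\in k$ such that
$$\prod(x-\tau_j)^{\sigma_j-1}dx=dF,$$
with $F$ regular away from the $\tau_j$ and $\infty$. Choose a point at infinity of the $j$-th cover with wild inertia $S$, and let $\beta_j$ be its tame monodromy. Let $Z$ be an $\bar N$-torsor on $\mathbb A^1-\{\tau_j\}$ with local monodromies $\beta_j$. We may regard $F$ as a section of $\mathcal L$. For a sufficiently divisible integer $M$, consider the $N$-torsor $y^p-y=\pi^{-pM}F$ over $k((\pi))$.

At $\tau_j$, write $F=X_0^{\sigma_j}+g^p$ with $X_0$ a uniformizer. In the boundary ring $k((X_0))[[\pi]]$, put
$$X=X_0\big(1+\pi^{(p-1)M}g/X_0^{\sigma_j}\big)^{1/\sigma_j}.$$
Our torsor is then given there by $\pi^{-pM}X^{\sigma_j}$.

Attach along this boundary the formal annulus $k[[X,X',\pi]]/(XX'-\pi^{pM/\sigma_j})$. The torsor extends over it, with equation $y^p-y=X'^{-\sigma_j}$. For a suitable uniformizer $X'$, this is also the germ at infinity of the $j$-th cover, compatibly with the chosen identification of the tame parts. So we can attach the constant deformation of that cover along the other boundary. At $\infty$, attach in the same way the disc $k[[X,\pi]]$ with the torsor $y^p-y=\pi^{-pM}X^{-\sigma}$.

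The bases glue to a deformation of a tree of lines, whose geometric generic fibre is $\mathbb P^1$. The induced $G$-torsors glue by formal patching [Ha]. The result has one branch point, of slope $\sigma$, and its group is generated by the $G_j$. Spreading out and specializing gives such a cover over $k$. ∎

## 4. Rigid covers and characters

This section proves Theorem 2. The *mass* of a finite groupoid is the sum of $1/|\mathrm{Aut}|$ over its isomorphism classes. Let $K$ be an algebraic closure of the fraction field of $W(k)$, and choose $\lambda\in K$ with $\lambda^{p-1}=-p$.

### 4.1. A count in characteristic zero

Take $x_1,\dots,x_n\in W(k)$, with $n\ge3$, whose reductions are general in the sense of Lemma 1. Let $\mathcal X$ be the groupoid of $G$-torsors on $\mathbb P^1_K-\{x_i\}$ all of whose local monodromies are $p$-singular.

Let $\delta_1,\dots,\delta_p$ be the numbers listed in Theorem 2. There are $m|G|/p$ $p$-singular elements in $G$, and a character outside the principal block sums to zero over them. The Riemann existence theorem and Frobenius's formula give
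$$\operatorname{mass}\mathcal X=\sum_\chi\frac{\chi(1)^2}{|G|^2}\Big(\sum_{g\ p\text{-singular}}\frac{\chi(g)}{\chi(1)}\Big)^n=\frac m{p^2}\,|H|^{n-2}\sum_{i=1}^p\delta_i^{\,n-2}.\tag{5}$$

### 4.2. The shape of the reduction

Take the stable model of a connected component of an object of $\mathcal X$. By [We, Lemma 1.4 and Proposition 1.7], the separable components are exactly the ends of the tree other than the original component. These are the *tails*. Each $x_i$ specializes to an inseparable component with logarithmic form, at a point where $\sigma_y=0$. Each tail carries a cover of $\mathbb A^1_k$ of slope greater than $1$.

First, $x_i$ lies on the original component. Otherwise stability forces tails beyond its component. By (R1)–(R3), the form then has a pole of order greater than $1$ towards the original component, so it is not logarithmic.

The form on the original component is therefore a multiple of the form $\omega$ of §2.1.1, with fixed points of weight $1$ and moving points $\bar\tau_j$ of weights $\alpha_j\ge2$. By Lemma 1(iii), all $\alpha_j\le p$.

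There is no other inseparable component. Such a component would carry an exact form with at least three special points and $u=1$, contrary to Lemma 1(i).

So a single tail, of slope $\sigma_j=1+\alpha_j/(p-1)$, is attached at each $\bar\tau_j$. The Kummer equation on the connecting annulus shows that it corresponds to a closed disc $D_j$ of radius $|\lambda|^{p/\sigma_j}$.

### 4.3. Auxiliary torsors

Fix the following data:

- a solution $\bar\tau$ of (L) without collisions, with fixed points of weight $1$, of multiplicity $\kappa$;
- an $\bar N$-torsor $Z$ whose line bundle $\mathcal L$ has the exponents of $\omega$;
- one of the $p-1$ logarithmic multiples $c\omega$.

A *lift* is a lift $\tau$ of $\bar\tau$, together with an $S_Z$-torsor in characteristic $0$ that is ramified only above the $x_i$ and has form $c\omega$. Here $Z$ is lifted in the unique way.

The lift is *special* if its reduction is generically étale on each disc $D_j=\{|x-\tau_j|\le|\lambda|^{p/\sigma_j}\}$. Two special lifts are *equivalent* if they have the same discs and are isomorphic outside them. Let $r_2$ be the number of $j$ with $\sigma_j=2$.

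**Lemma 4.** *The special lifts, taken up to equivalence, have mass $p^{n-3-r_2}\kappa$.*

*Proof.* *(a) The space of lifts.* Let $A$ be the power series ring over $W(k)$ parametrizing $\tau$. Let $Z'\to\mathbb P^1_A$ be a compactified connected component of $Z/H$, of genus $g$, with Jacobian $J$. Let $\Delta$ be the preimage of the $x_i$.

Kummer classes on $Z'-\Delta$ are pairs $(\mathcal N,D)$ with $\mathcal N^p\simeq\mathcal O(D)$ and $D$ supported on $\Delta$, modulo the pairs $(\mathcal O(D'),pD')$. They form a finite flat group scheme of order $p^{2g+|\Delta|-1}$.

Modulo $p$, the map $d\log$ sends this group scheme to the scheme of Cartier-fixed sections of $\Omega^1(\Delta)$, which is finite flat of order $p^{g+|\Delta|-1}$. By Cartier descent, its kernel is the Frobenius kernel of $J$, of order $p^g$. So the map is faithfully flat.

Pass to the eigenspace containing $\omega$, and let $h^i$ be the dimension of that eigenspace of $H^i(Z',\mathcal O)$. The lifts are the $K$-points of a local ring $B$ that is finite flat over $A$. Moreover $B/p$ is flat of degree $p^{h^1}$ over the local ring of the scheme of Cartier-fixed forms at $c\omega$. Each lift has $p^{h^0}$ automorphisms.

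Let $r_3$ be the number of $j$ with $\alpha_j=p$. Riemann–Roch gives
$$h^1-h^0=\sum_j(\sigma_j-\lfloor\sigma_j\rfloor)-1=n-3-r_2-r_3 .$$

*(b) Local equations.* Fix $j$ and drop it from the notation. Put $z^{p-1}=x-\tau$ and $h=p-1+\alpha$. Let $a\in[1,p-1]$ be congruent to $\alpha$ modulo $p-1$.

The torsor is given by a Kummer unit in $1+zB[[z]]$. After applying the appropriate idempotent of $\mathbb Z_p[\mu_{p-1}]$, this unit is
$$\prod_{i\equiv a\ (\mathrm{mod}\ p-1)}E(c_iz^i),$$
where $E$ is the Artin–Hasse exponential. The coefficient $c_h$ is a unit. Modulo $p$, the equation $c_a=0$ says that the form has the zero prescribed by $\alpha$. For $\alpha=p$ this uses the Cartier relation between the coefficients of exponents $1$ and $p$. So the equations $c_a=0$, for all $j$, cut out the local scheme (L) in the scheme of Cartier-fixed forms.

Choose $\varrho$ with $\varrho^h=\lambda^p$, and put $X=(x-\tau)/\varrho^{p-1}$. Define
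$$(\phi,\eta)=(c_a,\ \varrho^{p-1})\ \text{ if }\alpha<p,\qquad(\phi,\eta)=(c_1^p-p^pc_p,\ \varrho^{2p(p-1)})\ \text{ if }\alpha=p .$$
We claim that the lift is special at $j$ if and only if $|\phi|\le|\eta|$, and that its reduction on $D_j$ is then
$$y^p-y=\bar c_hX^\sigma+\overline{\phi/\eta}\,X^{\sigma-1}.\tag{6}$$

For $\alpha<p$ this follows directly from the expansion, since $p\nmid a$.

For $\alpha=p$, use the identity $E(\xi)^p=\exp(p\xi)E(\xi^p)$. It replaces $E(c_pz^p)$ by $\exp(-pc_p^{1/p}z)$ modulo $p$-th powers, so the coefficient of $z$ becomes $c'=c_1-pc_p^{1/p}$. The reduction is generically étale exactly when $|c'|\le|\varrho|^{2p-2}$. Indeed, if this inequality fails, the term $c'z$ dominates. If it holds, then $|c_1|\le|p|$, and all terms other than $c'z$ and $c_hz^h$ are smaller than $|\lambda|^p$.

The $p$ choices of $c'$ differ by at most $|\lambda|^p=|\varrho|^{2p-1}$, and their product is $\phi$. Since the Artin–Schreier class of a monomial equals that of its $p$-th power, the claim follows.

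*(c) Moving the centres.* Just outside $D_j$, a special lift has Kummer unit $\exp(\lambda^pf)$, where $f$ lifts the right side of (6). For $|\varepsilon|\le1$, let $f_\varepsilon$ be the part with non-negative exponents of the expansion of $f$ in $X-\varepsilon$. The quotient of $\exp(\lambda^pf)$ by $\exp(\lambda^pf_\varepsilon)$ has the $p$-th root $\exp(-\lambda(f-f_\varepsilon))$ there.

We may thus refill the disc using $f_\varepsilon$, analytically in $\varepsilon$. For a given centre the filling is unique, by the Katz–Gabber theorem [Ka]. So each equivalence class is an analytic section of the space of lifts over the polydisc $\prod D_j$.

On this section, (6) shows that $\phi_j/\eta_j$ reduces to a non-constant affine function of $\bar\varepsilon_j$ alone. Hence $(\phi_j/\eta_j)_j$ is an isomorphism of polydiscs. Each equivalence class therefore contains exactly one common zero of the $\phi_j$, and this zero is simple. Conversely, every common zero is special.

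*(d) Counting.* The ring $B$ is Cohen–Macaulay, and $(p,\phi_1,\dots,\phi_r)$ is a system of parameters of colength $p^{h^1+r_3}\kappa$. So $B/(\phi_1,\dots,\phi_r)$ is finite flat over $W(k)$ of that rank. Its generic fibre is reduced by (c). Dividing by $p^{h^0}$ gives the lemma. ∎

### 4.4. Conclusion

Covers of $\mathbb A^1_k$ lift uniquely to covers of a disc slightly larger than the closed unit disc. Their germs at infinity lift fully faithfully to germs of annuli, because the integral Robba ring is henselian [Ma].

By §4.2, an object of $\mathcal X$ thus consists of an $N$-torsor outside the discs $D_j$ and, for each $j$, one of the $w(\alpha_j,\beta_j)$ framed covers of §3.1. Filling the discs instead with Katz–Gabber covers turns the $N$-torsor into an equivalence class of special lifts.

Conversely, any such data glue to an object of $\mathcal X$ whose tails are the $D_j$. Otherwise the preimage of some $D_j$ would be a union of discs, and its reduction would have slope $1$.

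Since $\bar N$ has order prime to $p$, the mass of the torsors $Z$ is $1/|\bar N|$ times the number of tuples of local monodromies with product $1$. The monodromies at the $x_i$ lie in $H$, so each choice of the $\beta_j$ extends in $|H|^{n-1}$ ways. Lemma 4, formula (4) and Proposition 1 give
$$\operatorname{mass}\mathcal X=(p-1)\frac{|H|^{n-1}}{|\bar N|}\,p^{n-3}L_n(t)=\frac m{p^2}\,|H|^{n-2}\sum_{P(\xi)=0}P'(\xi)^{n-2}.$$
Comparing with (5), the $P'(\xi)$ and the $\delta_i$ have the same power sums. This proves Theorem 2. ∎

## 5. The conductor theorem

By §2.4, condition (iii) of Theorem 1 says that the list of $(\sigma;\sigma_1,\dots,\sigma_r)$ is admissible.

*Proof of Theorem 1.* The conditions are sufficient by Proposition 4.

For necessity, use induction on $(p-1)\sigma$. If the cover is rigid, take $r=1$. Otherwise Proposition 3 provides at least two covers, each of smaller slope. Apply the induction hypothesis to each of them. The rigid covers so obtained satisfy (i) and (ii). Their list is glued from admissible lists, so it is admissible by Lemma 3. ∎

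## 6. Application to the computation of conductors

### 6.1. The group $\mathrm{PSL}_2(\mathbb F_p)$

#### 6.1.1. Rigid covers

Here $p\ge5$, $m=2$ and $H=1$, so only even $\alpha$ occur. The Drinfeld curve $\xi\eta^p-\xi^p\eta=1$ gives a cover with group $G$ and slope $\sigma_D=(p+1)/(p-1)$. The equation $y^p-y=x^2$ gives a cover with group $S$ and slope $2$. Hence $t\ge t^0$ coordinatewise, where $t^0_2=1$, $t^0_{p-1}=1/p$, and the other $t_\alpha^0$ vanish.

Define $T_j$ by $T_j(z+z^{-1})=z^j+z^{-j}$. The polynomial attached to $t^0$ is $T_p(x)-x$. Its derivative takes the value $p^2-1$ at $\pm2$, the value $p-1$ at $(p-3)/2$ roots, and the value $-p-1$ at $(p-1)/2$ roots. These are the values prescribed by Theorem 2, so $L_n(t)=L_n(t^0)$ for all $n$.

Put $j=p+1-\alpha$. At $t^0$ we have $\partial P/\partial t_\alpha=-pT_j'/j$. It follows that the dominant value $p^2-1$ has derivative $pj(p^2+1-j^2)/6>0$ with respect to $t_\alpha$. So $\partial L_n/\partial t_\alpha>0$ at $t^0$ for large $n$. As $L_n$ has non-negative coefficients, $t=t^0$. The two covers above are therefore the only rigid ones, up to conjugation and affine substitution.

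#### 6.1.2. Proof of Corollary 1(i)

In condition (iii), take $a_j=\|\sigma_j\|$ for $j\ge1$, and choose $a_0\in\{\|\sigma\|,p-\|\sigma\|\}$ to make the sum odd. We get $\|\sigma\|-1\le\sum(\|\sigma_j\|-1)$. The right side is the number of $j$ with $\sigma_j=2$. This is less than $\sigma-1$, since the Drinfeld cover must occur.

Conversely, suppose $\sigma>\|\sigma\|>0$. Write $(p-1)\sigma=pn+a$ with $|a|=\|\sigma\|$. Then $\sigma=i\sigma_D+j$, where $i=(n+a)/2\ge1$ and $j=(n-a)/2\ge0$ are integers. Take $i$ Drinfeld covers and $i+j-1$ covers of slope $2$.

A violation of (iii) must use the integers $1$ and $2$ for these covers. Then $a_0+i+j<p$, which forces $a_0=|i-j|$. The sum is then even, so there is no violation. ∎

### 6.2. The group $M_{11}$

Let $p=11$, so that $m=2$ and $H=1$. The signed degrees $\epsilon_i\chi_i(1)$ are $1,-10,-10,-10,45$, and $\epsilon_0\chi_0(1)=-16$.

Write $P=xR(x^2)$. The roots $y_1$ and $y_{45}$ of $R$ belonging to the degrees $1$ and $45$ are rational, because the corresponding values of $P'$ distinguish them. Since $\sum\xi^{2j}/P'(\xi)=0$ for $1\le j\le4$, the other three roots have power sums $(y_1^j+45y_{45}^j)/10$.

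Their fourth elementary symmetric function vanishes. For $a=y_1/y_{45}$, this says
$$(a-5)(551a^3-665a^2+6125a+13125)=0 .$$
The cubic has no rational root, so $a=5$. The equality $R(0)=-45$ then gives $y_{45}=1$. Thus
$$P=x(x^2-1)(x^2-3)(x^2-5)(x^4-2x^2+3),$$
$$z+\sum_{\alpha=2}^{11} t_\alpha z^{1-\alpha}=z+z^{-1}+z^{-5}+\tfrac1{11}z^{-9}.$$

The subgroups of $M_{11}$ generated by elements of order $11$ are, up to conjugacy, $S$, $\mathrm{PSL}_2(\mathbb F_{11})$ and $M_{11}$. By §6.1, the first two account for exactly the terms $z^{-1}$ and $\frac1{11}z^{-9}$. So the only rigid slope with group $M_{11}$ is $8/5$.

For $\sigma=j/5$ with $j\ge12$ and $11\nmid j$, take two covers of slope $8/5$ and $j-11$ covers of slope $6/5$. Since $\|8/5\|=5$, every sum in (iii) is at least $8$, so an odd one is at least $9=p-2$. All these slopes therefore occur.

For $\sigma=8/5$ the inertia group has order $55$, and (1) gives $g=1729$. The larger slopes give larger genera. This proves Corollary 1(ii). ∎

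### 6.3. An open problem

Theorem 2 implies that $\prod_\xi(x-\xi)^{M/P'(\xi)}$ is a Belyi function for sufficiently divisible $M$. This is why only finitely many polynomials $P$ fit given character degrees. Is its dessin always the Brauer tree of the principal block, unfolded $m$ times around the exceptional vertex? A positive answer would determine $P$ from the Brauer tree up to a rotation of $x$.

## Appendix A. Splitting an admissible list

We prove the converse in Lemma 3. Let $e_1\le\dots\le e_s$ be admissible, with $u\ge3$.

### A.1. The conditions

Take a set $C\supset\{1,2\}$ of $c+2$ indices, with complement $R$ of size $\rho$. Put
$$e^*=2p-1-c-v(C)=v(R)+\rho-p(u-2)-1 .$$
Then $((e_i)_{i\in C},p-e^*)$ and $((e_i)_{i\in R},e^*)$ are admissible lists, with invariants $2$ and $u-1$, provided that:

1. $c<e_1$;
2. $v(C)\ge p$;
3. $e(J)+pj\ge\rho-1$ for $J\subset R$ with $|J|=u-2-2j$ and $j\ge0$;
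4. $e^*\ge1$;
5. $v(R-J')\ge p(j'+1)$ for $J'\subset R$ with $|J'|=u-3-2j'$ and $j'\ge0$.

It suffices to test initial segments $J$ and $J'$ of $R$.

Let $C$ consist of $1$, $2$ and the last $c$ indices. Admissibility gives conditions 2 and 3 when $c=\min(e_1-1,s-u)$. Choose the least $c\ge0$ for which they hold. Then condition 1 holds as well. If $c=0$, conditions 4 and 5 follow at once from admissibility. Otherwise condition 2 or condition 3 fails for $c-1$.

### A.2. Condition 3 fails for $c-1$

Then $e(J)+pj\le\rho-1$ for some initial segment $J$ as in condition 3. In particular $\rho\ge1+|J|+pj$. Hence
$$v(R)+\rho\ge p|J|-e(J)+2\rho-|J|\ge p(u-2)+2,$$
which is condition 4.

For condition 5, if $j'<j$ then
$$v(R-J')\ge\rho-|J'|\ge pj-2(j-j'-1)\ge p(j'+1).$$
If $j'\ge j$, put $d=|J-J'|=2(j'-j)+1$. Then
$$v(R-J')\ge(p-1)d+pj+1\ge p(j'+1).$$

### A.3. Condition 2 fails for $c-1$

Put $z=v_{s-c+1}$ and $x=v(C)-p$, so that $0\le x<z$. Then $e^*\ge p-z-c\ge e_1-c\ge1$, which is condition 4. Any two of the $v_i$ have sum less than $p$. So condition 5 need only be tested for $|J'|\le1$.

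*Suppose $u$ is even.* Put $\delta=\sum_{i\ge2}v_i-pu/2$. Condition 5 reads $x+v_3-v_1\le\delta$. We have
$$2\delta+v_1-1=\sum_{i\ge2}(v_i-1)\ge v_2+v_3+z-3 .$$
Together with $v_1+v_2\ge v_3+z$, this gives the required inequality.

*Suppose $u$ is odd.* Put $\delta=\sum v_i-p(u+1)/2$, which is non-negative by admissibility. Condition 5 reads $x\le\delta$. Assume that it fails.

Then $z\ge\delta+2$, so all the indices with $v_i=1$ lie in $C$. Since $\sum(v_i-2)\le3\delta-4$, their number is at least
$$(v_1-2)+(v_2-2)+(v_3-2)+(z-2)-3\delta+4\ge v_3+z-\delta .$$
Move $x-\delta$ of them from $C$ to $R$. Conditions 1, 2 and 4 persist, and condition 5 now holds. The new value of $c$ exceeds $v_3$. Condition 3 need only be tested for $J=\{3\}$, where it reads $c+1+\delta\ge v_3$, so it holds too. ∎
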